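# Flat hole band and hidden energy scale in the isotropic 2D t-J model: a proof at large spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** One hole is studied in the SU(2)-symmetric square-lattice t-J model with 2S orbitals per site. We prove that its photoemission spectrum converges to that of the spin-wave polaron, at every scaled coupling, as S and the lattice size grow in any order. At weak scaled coupling the limit is dominated by a sharp line, whose dispersion is found in closed form with a controlled error. To leading order the minimum is at (π/2,π/2), the point (π,0) lies higher by 24.3% of the bandwidth, and saddle points at (0.708π,0) produce a flat region. No magnetic order, anisotropy, staggered field or truncation of diagrams is assumed. The proof does not reach S = 1/2.

---

Photoemission from hole-doped cuprates shows a band that hardly disperses over a wide region around $X=(\pi,0)$ [1]. Dagotto, Nazarenko and Boninsegni [2], building on work by Trugman [3], attributed this to antiferromagnetic correlations. Their Monte Carlo dispersion for one hole on a $12\times12$ cluster has its minimum at $\bar M=(\pi/2,\pi/2)$ and saddle points near $(0.73\pi,0)$. The splitting between $X$ and $\bar M$ is only 15–20% of the bandwidth, and they used this small scale to explain the temperature dependence of the Hall coefficient.

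The general shape has since been recovered by series expansions [4], quantum Monte Carlo [5] and a recent bond-operator theory [6]. Much other work starts from the spin-wave polaron Hamiltonian [7,8], solved in the self-consistent Born approximation [9] or by diagrammatic Monte Carlo [10]. That Hamiltonian comes from a formal large-spin expansion [8,11]. Such expansions have been justified for some undoped magnets [12], but we know of no proof of this band shape in an isotropic two-dimensional model. The difficulty is that the magnons are gapless, while the hole energy is a small difference of two extensive energies.

In this paper we give such a proof, uniformly in the lattice size. The limiting Hamiltonian and its second-order energy formula are known [7–9]. What is added is their derivation from the constrained electron model with the errors controlled, together with closed expressions for the hidden scale and the saddle points. The proof uses only sums of neighboring spins, so it never needs long-range order.

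Take an $L\times L$ torus, with $L$ a multiple of 4, and put $2S$ orbitals on each site. Let $\tilde c_{xi\sigma}$ be electron operators projected against double occupancy of an orbital. Set $C_{x\sigma}=(2S)^{-1/2}\sum_i\tilde c_{xi\sigma}$, and let $\mathbf S_x$ be the total spin of site $x$. The Hamiltonian is

$$H=-t\sum_{\langle xy\rangle\sigma}(C^\dagger_{x\sigma}C_{y\sigma}+{\rm h.c.})+H_J,\qquad H_J=J\sum_{\langle xy\rangle}\mathbf S_x\cdot\mathbf S_y .\tag{1}$$

This is the ordinary t-J model with each orbital bonded to all orbitals of the adjacent sites. At $S=1/2$ it is the model of Ref. [2], up to a density term that is constant for one hole.

The half-filled ground state $\Omega$, of energy $E_0$, is unique and has positive amplitudes in the Marshall basis [13]. It therefore has spin $S$ on every site and is translation invariant up to a phase. Define

$$g=\frac{t}{4JS\sqrt{2S}},\qquad \mathcal H=\frac{H-E_0-2J(S+1)}{4JS}.$$

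The photoemission spectrum is the probability measure

$$\mu_k(d\omega)=\sum_\sigma\langle C_{k\sigma}\Omega|\,\delta(\omega-\mathcal H)\,|C_{k\sigma}\Omega\rangle\,d\omega,\qquad C_{k\sigma}=L^{-1}\sum_xe^{ik\cdot x}C_{x\sigma}.$$

At fixed $g$ and large $S$, the hopping $t$ is much larger than the magnon bandwidth $4JS$.

To describe the limit, write $\int$ for the Brillouin zone average and put $Q=(\pi,\pi)$ and

$$\gamma_q=\tfrac12(\cos q_x+\cos q_y),\quad \nu_q=\sqrt{1-\gamma_q^2},\quad u_q=\sqrt{\tfrac{1+\nu_q}{2\nu_q}},\quad v_q=-{\rm sgn}(\gamma_q)\sqrt{\tfrac{1-\nu_q}{2\nu_q}} .$$

Let $\beta_q$ be bosons with vacuum $|0\rangle$. Set $H_2=\int\nu_q\beta_q^\dagger\beta_q$ and $a_x=\int e^{iq\cdot x}(u_q\beta_q+v_q\beta^\dagger_{-q})$. The spin-wave polaron is

$$\mathcal H_\infty=H_2-g\sum_x\sum_{y\sim x}|y\rangle\langle x|\,(a_x^\dagger+a_y),\tag{2}$$

where $y\sim x$ denotes nearest neighbors. At total momentum $k$ it reduces to $h(k)=H_2+U(k)$, with

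$$U(k)=-4g\int\big[\beta_q^\dagger M(k-P,q)+{\rm h.c.}\big],\qquad M(p,q)=u_q\gamma_{p-q}+v_q\gamma_p ,\tag{3}$$

and $P$ the magnon momentum. Let $\mu_k^\infty$ be the spectral measure of $h(k)$ in $|0\rangle$. We also need the standard spin-wave constants [14] $I_0=\int\nu^{-1}=1.393204$ and $I_1=\int\nu=0.842053$. The results are the following.

**(I)** *Fix any $g>0$. If $S\to\infty$ and $L\to\infty$, with no relation between them, and the lattice momenta tend to $k$, then the photoemission spectrum converges to $\mu_k^\infty$, weakly and in every moment.*

**(II)** *There are constants $g_0,C>0$ such that, for $g\le g_0$ and all $k$, the lower edge $E(k)$ of $\mu_k^\infty$ carries a delta peak of weight at least $1-Cg^2$. The function $E$ is Lipschitz, and $|E(k)-g^2\epsilon(k)|\le Cg^3$, where*

$$\epsilon(k)=\epsilon(\bar M)+\frac W4(\cos k_x+\cos k_y)^2+\frac\Delta4(\cos k_x-\cos k_y)^2,\tag{4}$$

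$$W=24I_1-8I_0-\frac{16}\pi\approx3.971,\qquad \Delta=16-\frac{48}\pi+40I_1-24I_0\approx0.966,\tag{5}$$

*and $\epsilon(\bar M)=8I_0-16I_1-8+16/\pi$.*

The physical unit of $\epsilon$ is $4JSg^2=t^2/(8JS^2)$. By compactness of the zone, (I) and (II) give a statement about finite systems. Fix $g\le g_0$ and $\kappa>0$. For all sufficiently large $S$ and $L$, and every $k$, the weight of $\mu_k$ within $\kappa$ of $E(k)$ is at least $1-Cg^2-\kappa$. In particular, the thermodynamic limit may be taken first at fixed large $S$.

We prove (I) in steps (a)–(e), and (II) in steps (f) and (g).

**(a)** The action of $H$ on a hole can be written exactly. For a pair $\Phi=(\Phi_\uparrow,\Phi_\downarrow)$ of undoped states with spin $S$ on every site, let $V_x\Phi=\sum_\sigma C_{x\sigma}\Phi_\sigma$. Let $\boldsymbol\tau=-\boldsymbol\sigma^T$ act on the index of $\Phi$; these matrices obey the Pauli algebra. On undoped states,

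$$C^\dagger_{x\sigma}C_{x\sigma'}=\frac{(S+\boldsymbol\sigma\cdot\mathbf S_x)_{\sigma'\sigma}}{2S}.$$

Also $[\mathbf S_x,C_{x\sigma}]=-\frac12\boldsymbol\sigma_{\sigma\sigma'}C_{x\sigma'}$, and the $C$'s of different sites anticommute. Hence

$$V_x^\dagger V_y=\delta_{xy}\,p_x,\qquad p_x=\frac{S-\boldsymbol\tau\cdot\mathbf S_x}{2S},$$

$$HV_x=V_x\Big(H_J+\frac J2\sum_{y\sim x}\boldsymbol\tau\cdot\mathbf S_y\Big)+t\sum_{y\sim x}V_y\,p_x .$$

The eigenvalues of $\boldsymbol\tau\cdot\mathbf S_x$ are $S$ and $-(S+1)$, and $p_x$ vanishes on the first. So $V_x\,\boldsymbol\tau\cdot\mathbf S_x=-(S+1)V_x$.

Introduce

$$\eta=(2S)^{-1/2},\quad \mathbf m_x=\mathbf S_x/S,\quad \mathbf G_b=\eta(\mathbf S_x+\mathbf S_y)\ \text{ for } b=\langle xy\rangle,\quad \delta(w)=\frac{[H_J,w]}{4JS}.$$

Then $V_yp_x=-\eta V_y(\boldsymbol\tau\cdot\mathbf G_{xy}+\eta)$. For any $2\times2$ matrix $w$ of spin operators, acting on a constant spinor times $\Omega$, we obtain

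$$\mathcal HV_xw\Omega=V_x\delta(w)\Omega-g\sum_{y\sim x}V_y\,\boldsymbol\tau\cdot\mathbf G_{xy}\,w\Omega+\eta\sum_{y\sim x}\Big(\tfrac14V_x\,\boldsymbol\tau\cdot\mathbf G_{xy}-gV_y\Big)w\Omega .\tag{6}$$

The spin equation of motion has the two equivalent forms

$$\delta(\mathbf m_x)=\frac i4\sum_{y\sim x}\mathbf m_x\times\mathbf m_y,\qquad \delta(\eta\mathbf S_x)=\frac i4\sum_{y\sim x}\mathbf m_x\times\mathbf G_{xy}+\eta\,\mathbf m_x .\tag{7}$$

**(b)** To discard the terms proportional to $\eta$, we need bounds that do not depend on $L$. Up to a constant, $H_J=JS\sum_b\mathbf G_b^2$. Let $\Lambda_0$ be the lowest eigenvalue of $\sum_b\mathbf G_b^2$. The Néel state gives $\Lambda_0\le2L^2$. We claim the operator inequality

$$\mathbf G_b^2\le4+\frac{H_J-E_0}{JS}.\tag{8}$$

The tool is reflection positivity [15]. For real symmetric $A,B$ and real $T_i$, let $\lambda(A,B)$ be the lowest eigenvalue of a symmetric matrix $A\otimes1+1\otimes B-\sum_iT_i\otimes T_i$. Then $2\lambda(A,B)\ge\lambda(A,A)+\lambda(B,B)$.

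Cover the torus by $n=L^2/2$ horizontal dimers arranged in columns. For a set $D$ of dimers, let $\Lambda(D)$ be the lowest eigenvalue of $\sum_{b\notin D}\mathbf G_b^2$. Cut the torus into equal halves without cutting a dimer, and rotate the spins of one half by $\pi$ about the second axis. The crossing bonds then have the required form, with $T_i$ proportional to $S^1$, $iS^2$ and $S^3$. Thus $\Lambda(D)$ is at least the mean of its values on the two sets obtained by reflecting one half of $D$.

The same holds for $\varphi(D)=\Lambda(D)+|D|\Lambda_0/n$, so both reflections of a minimizer of $\varphi$ are minimizers. We now use the chessboard argument [16]. Successive reflections double a run of dimers that are all inside, or all outside, $D$, first along a row and then across the rows. So the empty set or the full set is a minimizer. Both have $\varphi\ge\Lambda_0$. Therefore $\Lambda(\{b\})\ge\Lambda_0-\Lambda_0/n\ge\Lambda_0-4$, which is Eq. (8). All bonds are equivalent by symmetry.

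Call a product of components of the $\mathbf m_x$ and $\mathbf G_b$ a word, and call the number of $G$ factors its degree. Every word satisfies

$$\|w\Omega\|\le C_w\qquad\text{uniformly in }S\text{ and }L.\tag{9}$$

The proof is by induction on the degree. Components of $\mathbf m_x$ have norm at most 1, so it suffices to treat $w=G_b^\alpha w'$. Equation (8) gives

$$\|G_b^\alpha w'\Omega\|^2\le4\|w'\Omega\|^2+4\langle w'\Omega|\delta(w')\Omega\rangle .$$

By Eq. (7), $\delta(w')$ is a combination of words whose degree does not exceed that of $w'$, with bounded coefficients. This proves Eq. (9).

Let $\delta_0$ be the derivation on words with $\delta_0(\mathbf m_x)=0$ and with $\delta_0(\mathbf G_b)$ given by the second form of Eq. (7) without its last term. Since $\mathbf m_x=2\eta\,(\eta\mathbf S_x)$, the difference $\delta-\delta_0$ maps each word to $\eta$ times a polynomial. Define matrices $F_0(x)=\delta_{x,0}$ and

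$$F_{r+1}(x)=\delta_0F_r(x)-g\sum_{y\sim x}\boldsymbol\tau\cdot\mathbf G_{xy}\,F_r(y).\tag{10}$$

Iterating Eq. (6) and using Eq. (9), we find

$$\int\omega^r\mu_k(d\omega)=\sum_{|x|\le r}e^{-ik\cdot x}\,{\rm tr}\,\langle\Omega|p_xF_r(x)|\Omega\rangle+O(\eta),\tag{11}$$

uniformly in $k$ and $L$.

**(c)** Pass to a subsequence along which the expectation of every word converges. The limits define a state. We work in its cyclic (GNS) representation and keep the name $\Omega$ for the cyclic vector. By Eq. (9), an identity that holds up to $\eta$ times a polynomial becomes exact there.

Let $\theta_x=\pm1$ be the sublattice sign, with $\theta_0=1$. At finite $S$,

$$\mathbf m_x+\mathbf m_y=2\eta\mathbf G_{xy},\qquad \mathbf m_x^2=1+2\eta^2,\qquad(\mathbf m_x-\mathbf m_y)\cdot\mathbf G_{xy}=0,$$

and every commutator with $\mathbf m_x$ carries a factor $\eta$. In the limit, therefore, $\mathbf m_x=\theta_x\mathbf n$, where $\mathbf n$ is a unit vector that commutes with all words, and $\mathbf n\cdot\mathbf G_b=0$.

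The components of $\mathbf n$ are bounded and self-adjoint, so bounded measurable functions of $\mathbf n$ also commute with all words. Choose a measurable right-handed frame $\mathbf e_1(\mathbf n),\mathbf e_2(\mathbf n),\mathbf n$, and put $G_b^\pm=(\mathbf e_1\pm i\mathbf e_2)\cdot\mathbf G_b$. The spin commutation relations become

$$[G_b^+,G_{b'}^-]=\sum_{x\in b\cap b'}\theta_x,\qquad[G_b^+,G_{b'}^+]=0.\tag{12}$$

These are the relations obeyed by $\zeta_x+\zeta_y$, where $\zeta_x=a_x$ for $\theta_x=1$ and $\zeta_x=a_x^\dagger$ for $\theta_x=-1$.

**(d)** Next we show that the $G_b^\pm$ have the same correlations in $\Omega$ as these boson operators have in $|0\rangle$. Let $e$ be the limit of $\Lambda_0/2L^2$, the mean of $\langle\mathbf G_b^2\rangle$ over bonds.

A trial state gives $e\le I_1$. Restrict $|0\rangle$ to an $\ell\times\ell$ box, with $\ell$ even. All moments of $n_x=a_x^\dagger a_x$ are finite because $I_0<\infty$. Project onto $n_x\le2S$, normalize, and read the result as a spin state through the Holstein–Primakoff map. Fill the torus with independent copies, putting leftover sites in the Néel state. In these variables,

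$$\mathbf G_{xy}^2=1+n_x+n_y-\frac{n_xn_y}S+\Big[\sqrt{1-\tfrac{n_x}{2S}}\,\sqrt{1-\tfrac{n_y}{2S}}\;a_xa_y+{\rm h.c.}\Big].$$

By dominated convergence, its expectation on a bond inside a box tends to $\int(1-\gamma^2)/\nu=I_1$. On the other bonds it stays bounded. Hence $e\le I_1+O(1/\ell)$ for every $\ell$.

This bound forces the magnon annihilators to kill $\Omega$. Let $f$ be a real linear combination of the indicator functions $1_b$ of bonds. Then $\mathbf X(f)=\eta\sum_xf(x)\mathbf S_x$ is the same combination of the $\mathbf G_b$. Let $Z(f)$ be its $+$ component, and let $N(f)=\langle\mathbf X(f)^2\rangle$. Equation (12) gives

$$\|Z(f)\Omega\|^2=N(f)-\tfrac12(f,\theta f),\qquad\|Z(f)^\dagger\Omega\|^2=N(f)+\tfrac12(f,\theta f).$$

Let $c_m=4^{-m}\binom{2m}m$ and $\rho_j=\sum_{m\le j}c_m\gamma^{2m}$, so that $\rho_j$ increases to $1/\nu$. Regarding $\gamma$ also as the average over nearest neighbors, set

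$$d=(1+\gamma)\rho_j\,\theta1_b,\qquad f_\pm=\tfrac12(1_b\pm d).$$

These are combinations of bond indicators, because $(1+\gamma)\delta_x=\frac14\sum_{y\sim x}1_{xy}$. Then

$$\|Z(f_+)\Omega\|^2+\|Z(f_-)^\dagger\Omega\|^2=\tfrac12\big[N(1_b)+N(d)-(\theta1_b,d)\big].\tag{13}$$

Average over the two orientations of $b$. The squared Fourier transforms of $1_b$, $\theta1_b$ and $d$ become $2(1+\gamma)$, $2(1-\gamma)$ and $2(1+\gamma)\nu^2\rho_j^2$. At finite $S$ and $L$, $N(f)$ is a sum of $|\hat f(q)|^2$ weighted by a nonnegative structure factor. Since $\nu\rho_j\le1$, the average of $N(d)$ is at most that of $N(1_b)$, which is $e$. The average of $(\theta1_b,d)$ is $2\int\nu^2\rho_j$. So the average of Eq. (13) is at most $I_1-\int\nu^2\rho_j$, and both norms tend to zero as $j\to\infty$.

Now $G_b^+=Z(f_+)+Z(f_-)$. For any product $w$ of the $G^\pm$, the Schwarz inequality therefore gives

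$$\langle wG_b^+\rangle=\lim_{j\to\infty}\langle[w,Z(f_-)]\rangle,\qquad\langle wG_b^-\rangle=\lim_{j\to\infty}\langle[w,Z(f_+)^\dagger]\rangle .$$

By Eq. (12), these commutators are combinations of shorter products, with coefficients that do not depend on the state. The boson vacuum has structure factor $(1-\gamma)/2\nu$ and $e=I_1$, so it obeys the same recursion. Induction on the length shows that all correlations agree.

**(e)** We can now evaluate Eq. (11). Because $(\mathbf n\times\mathbf G)^\pm=\pm iG^\pm$, the derivation $\delta_0$ acts on $G^+_{xy}$ as $[H_2,\cdot\,]$ acts on $\zeta_x+\zeta_y$. Indeed,

$$[H_2,\zeta_x]=-\frac{\theta_x}4\sum_{z\sim x}(\zeta_x+\zeta_z).$$

In a basis of eigenspinors of $\boldsymbol\tau\cdot\mathbf n$ adapted to the frame,

$$\boldsymbol\tau\cdot\mathbf G=G^-|+\rangle\langle-|\;+\;G^+|-\rangle\langle+|,\qquad p_x=|{-\theta_x}\rangle\langle{-\theta_x}| .$$

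Each hop in Eq. (10) flips both the spinor and the sublattice. Only the initial spinor $|-\rangle$ thus contributes to the trace. A hop from $x$ to $y$ supplies $G^-_{xy}$ if $\theta_x=1$ and $G^+_{xy}$ if $\theta_x=-1$. In both cases the corresponding boson operator is $a_x^\dagger+a_y$.

Equation (10) is then the recursion for the powers of $\mathcal H_\infty$. So Eq. (11) converges to the $r$th moment of $\mu_k^\infty$, whatever the subsequence. Each application of $h(k)$ adds at most one magnon, which gives $\|h(k)^r|0\rangle\|\le C^r r!$. By Carleman's criterion the moments determine the measure, and weak convergence follows. This proves (I).

**(f)** For (II) we adapt Fröhlich's pull-through method [17]. Below, $C$ denotes constants independent of $g$, $k$ and $\ell$. With $s={\rm sgn}\,\gamma_q$,

$$M(p,q)=u_q(\gamma_{p-q}-s\gamma_p)+(u_q-|v_q|)\,s\gamma_p .$$

Here $u_q\le\nu_q^{-1/2}$ and $u_q-|v_q|\le\sqrt{2\nu_q}$. The distance from $q$ to $0$ (for $s=1$) or to $Q$ (for $s=-1$) is at most $C\nu_q$. Therefore

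$$|M(p,q)|+|\nabla_pM(p,q)|\le C\sqrt{\nu_q}.\tag{14}$$

Restrict the magnons to an even $\ell\times\ell$ momentum grid without $0$ and $Q$, keeping $k$ arbitrary. Then $h(k)$ has a normalized ground state $\psi$, with energy $E_\ell(k)\le0$. For any unit vector, Eq. (14) and the Schwarz inequality give

$$|\langle U(k)\rangle|\le Cg\langle H_2\rangle^{1/2},\qquad|\langle U(k)-U(k')\rangle|\le Cg\,|k-k'|\,\langle H_2\rangle^{1/2}.$$

Hence $\langle H_2\rangle_\psi\le Cg^2$, $|E_\ell|\le Cg^2$, and $|E_\ell(k)-E_\ell(k')|\le Cg^2|k-k'|$.

Also $E_\ell(k+Q)=E_\ell(k)$, because $U(k+Q)=-U(k)$ and magnon parity removes this sign. For $g\le g_0$ it follows that $|E_\ell(k-q)-E_\ell(k)|\le\nu_q/2$. The resolvent $R_q=[h(k-q)+\nu_q-E_\ell(k)]^{-1}$ thus has norm at most $2/\nu_q$.

Commuting $\beta_q$ through $h(k)$ gives

$$\beta_q\psi=\frac{4g}\ell\,R_q\,M(k-P,q)\,\psi .\tag{15}$$

The mean magnon number is then at most $Cg^2\ell^{-2}\sum_q\nu_q^{-1}$. This sum is bounded in two dimensions, so $|\langle0|\psi\rangle|^2\ge1-Cg^2$.

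Projecting the eigenvalue equation on the vacuum and using Eq. (15),

$$E_\ell\langle0|\psi\rangle=-\frac{16g^2}{\ell^2}\sum_qM(k,q)\,\langle0|R_qM(k-P,q)|\psi\rangle .$$

Insert the identity

$$R_q|0\rangle=\frac{|0\rangle-R_qU(k-q)|0\rangle}{\nu_q-E_\ell},\qquad \|U(k-q)|0\rangle\|\le Cg .$$

Its second term changes each summand by at most $Cg/\nu_q$. Replacing $\nu_q-E_\ell$ by $\nu_q$ changes it by at most $Cg^2/\nu_q$. Thus

$$E_\ell(k)=-\frac{16g^2}{\ell^2}\sum_q\frac{M(k,q)^2}{\nu_q}+O(g^3).$$

The vacuum moments on the grid are Riemann sums for those of $\mu_k^\infty$, so the grid measures converge weakly as $\ell\to\infty$. Each has no weight below $E_\ell(k)$ and weight at least $1-Cg^2$ at that point. Both properties pass to $\mu_k^\infty$ at any limit point of $E_\ell(k)$. That point is therefore the lower edge $E(k)$, and it inherits the Lipschitz bound. This gives (II) with

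$$\epsilon(k)=-16\int \frac{M(k,q)^2}{\nu_q}.\tag{16}$$

**(g)** It remains to evaluate Eq. (16). As a function of $k$, $M$ contains only nearest-neighbor harmonics. By square symmetry, $\epsilon$ is a combination of $1$, $\cos k_x\cos k_y$ and $\cos2k_x+\cos2k_y$. It therefore has the form (4), and three values fix it.

At $k=0$ one has $M^2=\nu(1-\nu)/2$, so $\epsilon(0)=-8(1-I_1)$. On the line $\gamma_k=0$,

$$\epsilon(k)=-8\int(\nu_q^{-2}+\nu_q^{-1})\,\gamma_{k-q}^2,\qquad\nu^{-2}+\nu^{-1}=\sum_{m\ge0}(1+c_m)\gamma^{2m}.$$

Under the integral, $4\gamma_{k-q}^2$ can be replaced by $1-\cos2q_x$ at $\bar M$, and by $1+\cos2q_x-2\cos q_x\cos q_y$ at $X$. The factorization $\gamma_q=\cos\frac{q_x+q_y}2\cos\frac{q_x-q_y}2$ gives

$$\int\gamma^{2m}=c_m^2,\quad\int\gamma^{2m}\cos q_x\cos q_y=\frac{m\,c_m^2}{m+1},\quad\int\gamma^{2m}\cos2q_x=\frac{m^2c_m^2}{(m+1)^2}.$$

Consequently,

$$\epsilon(\bar M)=-2\sum_m\frac{(1+c_m)c_m^2(2m+1)}{(m+1)^2},\qquad\epsilon(X)=-2\sum_m\frac{(1+c_m)c_m^2}{(m+1)^2},$$

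$$\Delta=\epsilon(X)-\epsilon(\bar M)=4\sum_m\frac{(1+c_m)\,c_m^2\,m}{(m+1)^2}>0.\tag{17}$$

To sum these series, let $A_p=\sum_mc_m^3/(m+1)^p$ and $B_p=\sum_mc_m^2/(m+1)^p$. Use $c_{m+1}=c_m(2m+1)/(2m+2)$ and $mc_m^2\to1/\pi$. Telescoping the sequences $mc_m^2$, $c_m^2$ and $mc_m^3$ gives, respectively,

$$B_1=\frac4\pi,\qquad B_2=\frac{16}\pi-4,\qquad A_2=6A_1-4I_0 .$$

Moreover $I_0-I_1=\sum_mc_mc_{m+1}^2=I_0-A_1+A_2/4$. Hence $A_1=2(I_0-I_1)$ and $A_2=8I_0-12I_1$. Substitution yields Eq. (5), with $W=\epsilon(0)-\epsilon(\bar M)$. This completes the proof of (II).

Equation (17) shows why the hidden scale is small. The $m=0$ term supplies $-4$ of the total $\epsilon(\bar M)\approx-5.23$, but it is the same at $X$ and $\bar M$ and cancels. What remains gives $\Delta/W=0.243$.

The same number controls the flat band. Since $0<\Delta<W$, Eq. (4) has exactly four minima $(\pm\pi/2,\pm\pi/2)$. Its maxima are $(0,0)$, $Q$, and the lower local maxima $(\pi,0)$ and $(0,\pi)$. Its remaining critical points are eight saddle points, equivalent to $(k_s,0)$, with

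$$\cos k_s=-\frac{W-\Delta}{W+\Delta},\qquad k_s=0.708\pi,\qquad\epsilon(X)-\epsilon(k_s,0)=\frac{\Delta^2}{W+\Delta}=0.048\,W .$$

The depth of the flat region is thus a second small scale, quadratic in $\Delta$. Along $k_y=0$ the band stays within this depth for all $|k_x-\pi|\le0.43\pi$. The pockets around $\bar M$ have mass ratio $W/\Delta=4.11$ and join at the height $W\Delta/(W+\Delta)$. For the exact line $E(k)$, all these energy differences hold with relative error $O(g)$.

For comparison, the fit in Ref. [2], at $S=1/2$ and $J/t=0.4$, has the same functional form, with $\Delta/W=0.21$ and $k_s=0.73\pi$. The theorem does not imply this close agreement. Formally setting $S=1/2$ in Eq. (5) gives a bandwidth $1.985\,t^2/J$, which matches the spin-wave value $2t^2/J$ [9]. The series estimate for true spin 1/2 is $3.26\,t^2/J$ [4], so corrections in $1/S$ can be sizable.

The result has three further limits. The constant $g_0$ and the required size of $S$ have not been estimated. The statements concern spectral weight, so they do not exclude one-hole levels below the line whose weight vanishes as $S\to\infty$. Nothing is claimed at finite hole density, where the Hall calculation of Ref. [2] still rests on a rigid-band assumption.

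Summarizing, the spin-wave polaron is the exact large-spin limit of the photoemission problem in the isotropic two-dimensional t-J model, at every scaled coupling and in the thermodynamic limit. At weak scaled coupling, the flat region near $X$, the saddle points and the small splitting found numerically in Ref. [2] follow from the electron Hamiltonian, with the exact leading coefficients of Eq. (5).
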